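\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\rnd}[1]{\lfloor #1\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\TV}{\mathsf{d}_{\mathsf{TV}}}
\newcommand{\LWE}{\mathsf{Adv}^{\mathsf{LWE}}}
\newcommand{\LWR}{\mathsf{Adv}^{\mathsf{LWR}}}

\title{\bf Pseudorandomness of learning with rounding over rings\\ at polynomial modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ring learning with rounding (Ring-LWR) replaces the error of Ring-LWE by deterministic rounding
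from modulus $q$ to modulus $p$. For polynomial $q$ and a bounded number of samples, Ring-LWE is
known to imply that this function is one-way. We prove that it is also pseudorandom, with
negligible distinguishing advantage. The reduction keeps the ring, the rank, the modulus and the
law of the secret, and it uses four times as many samples. In particular, we show the following.
\begin{enumerate}
\item In $\Z_q[X]/(X^n+1)$, with $n$ a power of two and with no condition on the factorization
of $q$, decision Ring-LWE with $4m$ samples and standard errors bounded by $B$ implies decision
Ring-LWR with $m$ samples. For uniform secrets it suffices that $q\ge mnBp$, which covers the
range where one-wayness was known. For short secrets it suffices that $q\ge n^{\gamma}mnBp$ for
any constant $\gamma>0$.
\item The same conclusions hold for modules of every rank, for rings with large residue fields,
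and for the middle product. In all these structures, the decision problem also remains hard when
the error is uniform on an interval of length $mnB^2$.
\end{enumerate}
The main step shows that a few exact coefficients of the error can be revealed without harming
pseudorandomness. It is proved by running a four-query linearity test on the distinguisher.
\end{abstract}

\tableofcontents

\section{Introduction and background}\label{sec:intro}

Let $R_q=\Z_q[X]/(X^n+1)$, where $n$ is a power of two, and let $s\in R_q$ be a random secret.
The Ring-LWE assumption \cite{LPR10} says that pairs $(a,as+e)$ look uniform when $a$ is uniform
and $e$ has independent coefficients of size at most $B$. Granting this assumption, we ask two
questions about $m$ such pairs.
\begin{enumerate}
\item[(Q1)] Do they still look uniform to an observer who is told a few error coefficients exactly?
\item[(Q2)] Do they still look uniform if no error is added, and each coefficient of $as$ is
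instead rounded to one of $p$ values?
\end{enumerate}
Question (Q2) is the decision Ring-LWR problem of Banerjee, Peikert and Rosen \cite{BPR12}.
Both questions have positive answers for unstructured LWE. Those proofs give up some coordinates
of the secret or guess an inner product with it. In a ring, one coordinate is the entire secret,
and a product with the secret has $q^n$ possible values.

The direct approach to (Q2) is to round a Ring-LWE sample. This gives the right value unless some
coefficient of $as$ is within $B$ of a rounding boundary. For invertible $s$, a union bound gives
\[
\TV\Big(\big(a_l,\rnd{a_ls+e_l}\big)_{l\le m},\ \big(a_l,\rnd{a_ls}\big)_{l\le m}\Big)
\le \frac{2mnBp}{q}.
\]
Ruling out advantage $\epsilon$ in this way requires $q$ to grow like $1/\epsilon$, so negligible
advantage requires a superpolynomial modulus. A R\'enyi divergence argument removes the dependence
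on $\epsilon$ for the problem of \emph{finding} $s$ \cite{BGMRR16}. It compares probabilities up to
a constant factor, and therefore does not bound the difference of two probabilities near $1/2$.

Our goal is a reduction from Ring-LWE that meets two requirements at once.
\begin{itemize}
\item[(A)] \textbf{Modulus:} $q$ is a polynomial in $n$, fixed before the adversary is chosen.
\item[(B)] \textbf{Security:} every polynomial-size distinguisher has advantage $n^{-\omega(1)}$.
\end{itemize}
We give such a reduction. As in the known one-wayness theorem, the number of samples is fixed in
advance and $q$ grows linearly with it. We first answer (Q1), and then deduce the answer to (Q2).

\subsection{Motivating examples}\label{sec:examples}

\paragraph{Motivation 1.} Rounding removes the need to sample errors and shortens keys and
ciphertexts. Saber \cite{DKRV18} is built on decision LWR over modules of constant rank over
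$R_q$, with short secrets and with $q$ a power of two. The NTRU Prime family \cite{BCLV17} uses
rounding in a field $\Z_q[X]/(X^n-X-1)$. A public key and a ciphertext each contain a constant
number of samples, so the bounded-sample problem is the relevant one. The difficulty is the small
rank and, for Saber, the arithmetic of the modulus.

\paragraph{Motivation 2.} Middle-product LWE \cite{RSSS17} is at least as hard as Polynomial-LWE
over each ring in an exponentially large family. It therefore hedges against attacks on any one
ring. Its rounded version was studied at polynomial modulus through a weaker, computational
assumption, which yields encryption in the random oracle model \cite{BBDRWZ19}. One would like the
decision version.

\paragraph{Motivation 3.} Errors that are uniform on an interval are simpler to sample than
Gaussian ones. Adding wide uniform noise to a Ring-LWE sample produces such errors up to an
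inverse-polynomial total variation distance. This is the same obstacle as for rounding.

\subsection{Setup and contributions}\label{sec:setup}

All three examples fit one framework. Fix an integer $q\ge2$ and a bilinear map
\[
*:\Z_q^{n_1}\times\Z_q^{n_2}\to\Z_q^{n}.
\]
For a \emph{module of rank $d$} over $R_q=\Z_q[X]/(f)$, with $f$ monic of degree $n$, we take
$n_1=n_2=dn$ and $a*s=\sum_{u\le d}a^{(u)}s^{(u)}$, written in the coefficient basis. The ring case
is $d=1$. For the \emph{middle product}, with the coefficients of $a$ listed in reverse, we take
$n_2=n_1+n-1$ and
\[
(a*s)_i=\sum_{u=0}^{n_1-1}a_us_{u+i},\qquad 0\le i<n .
\]
For $A=(a_1,\dots,a_m)$, write $As=(a_1*s,\dots,a_m*s)\in\Z_q^M$, where $M=mn$.

The secret has a law $\sigma$ on $\Z_q^{n_2}$. The source error has a law $\chi$ on
$\{-B,\dots,B\}$, where $B\ge1$ is an integer. For $2\le p\le q$, define
$\rnd{x}=\lfloor px/q+1/2\rfloor \bmod p$ for $x\in\Z_q$, and round vectors coordinatewise.
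Let $A$ and $u$ be uniform and let $s\sim\sigma$, all independent. For an error law $\phi$, set
\begin{align*}
\LWE_{\phi,m}(S)&=\sup_D\big|\E D(A,As+e)-\E D(A,u)\big|,\qquad e\sim\phi^{\otimes M},\\
\LWR_{p,m}(S)&=\sup_D\big|\E D(A,\rnd{As})-\E D(A,\rnd{u})\big|,
\end{align*}
where $D$ ranges over tests of size $S$ (see Section~\ref{sec:notation}). If $p$ divides $q$, then
$\rnd u$ is uniform on $\Z_p^M$. A problem is \emph{hard} if its advantage is negligible in $n$ for
every polynomial $S$.

\paragraph{Main contributions.}
\begin{itemize}
\item[(i)] \textbf{Exact hints.} For every bilinear map and every law of the secret,
Theorem~\ref{thm:hints} bounds the advantage gained from $j$ exact error coefficients. The bound
involves only the LWE advantage with $4m$ samples and the bias of linear tests.
Proposition~\ref{prop:kappa} shows that this bias is subexponentially small in the structures of
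Section~\ref{sec:examples}.
\item[(ii)] \textbf{Applications.} Theorem~\ref{thm:lwr} and Corollary~\ref{cor:lwr} prove that
decision LWR is hard in these structures at polynomial modulus. Corollary~\ref{cor:worst} bases
Ring-LWR on worst-case ideal lattice problems. Theorem~\ref{thm:flat} treats every sufficiently
flat error law, including the uniform one.
\end{itemize}

\subsection{Related work}

\paragraph{Reductions for rounding.} The original reduction \cite{BPR12} covers rings and any
number of samples, but needs $q/p$ to be superpolynomial. For unstructured LWR with boundedly many
samples, polynomial moduli were obtained by Alwen et al.\ \cite{AKPW13} and Bogdanov et al.\
\cite{BGMRR16}; see also \cite{BLRSSS18}. Bogdanov et al.\ also proved that Ring-LWR is one-way
when $q$ is at least of order $mnBp$. Their passage from one-wayness to pseudorandomness is
specific to the unstructured problem, as is the recent sample-preserving reduction of
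\cite{BTV26}.

Alperin-Sheriff and Apon \cite{AA16} handle the few coordinates near a rounding boundary with
hints about the error, and work in the language of modules. We use that idea too. Chen, Zhang and
Zhang \cite{CZZ18} later recorded that no hardness result was known for decision Ring-LWR at
polynomial modulus, and introduced a computational substitute.

Liu and Wang \cite{LW20} reduced Ring-LWE to Module-LWR of higher rank. They also gave a
search-to-decision reduction for Ring-LWR, which Wang, Zhao and Wang \cite{WZW21} extended to
Galois fields and combined with worst-case hardness. To our understanding, these
search-to-decision reductions need a number of samples that grows with $1/\epsilon$. The modulus
needed for one-wayness then grows with $1/\epsilon$ as well, so they do not give (A) and (B)
together.

Removing the bound on the number of samples is a separate problem, which we do not address.
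Newton and Richelson \cite{NR23} prove a barrier for pointwise reductions. Qian \cite{Q26} removes
the bound for a different rounding map over general lattices.

\paragraph{Hints and general error laws.} LWE with linear hints on the error was studied in
\cite{OPW11,AP12}. The closest result to Theorem~\ref{thm:hints} is due to Wang, Lai and Liu
\cite{WLL23}, who derive decision Ring- and Module-LWE under linear leakage from the search
problem. Our reduction starts from the decision problem, uses $4m$ samples regardless of the
advantage, and does not depend on how $q$ splits. Module-LWE with short or general errors is
studied in \cite{BJRW23,BJTW25} through the search problem. Those works allow much narrower errors
than Theorem~\ref{thm:flat}, whose purpose is a decision statement that includes rank one.

\paragraph{Techniques.} Our four-query statistic is the box norm of Gowers \cite{G01}, a relative
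of the linearity test of Blum, Luby and Rubinfeld \cite{BLR93}. Removing large Fourier
coefficients to make this norm small is a standard step in additive combinatorics. Running a
distinguisher on correlated inputs in order to tolerate leakage appears in Dodis and Yu
\cite{DY13}. Lou, Bresler and Pananjady \cite{LBP25} build reductions between statistical models
by truncating a series for an exact signed kernel. Section~\ref{sec:apps} also truncates an exact
kernel, although the series is different and we keep its negative part.

\subsection{Notation and organization}\label{sec:notation}

A \emph{test of size $S$} is a randomized circuit with at most $S$ gates whose output is a complex
number of modulus at most one. We use the same symbol for the test and for its expected output.
This gives the usual notion of advantage up to a factor of two. We let $S_0$ be a fixed polynomial
in $(m,n,n_1,n_2,q,B)$ that covers the linear algebra and table lookups in our proofs.
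Hard-wired constants and coin biases are treated as exact. Rounding them to $n$ bits adds
$\mathsf{poly}(S,S_0)2^{-n}$ to the LWE advantage in our bounds. The reductions are non-uniform.
They call the distinguisher only on classical inputs, so they also apply to quantum circuits.

We write $\omega=\exp(2\pi\sqrt{-1}/q)$ and let $\ip{\cdot}{\cdot}$ be the coordinate inner
product. The number of nonzero entries of $\xi$ is $\|\xi\|_0$, and $x_J$ is the restriction of
$x$ to a set $J$ of coordinates. For a function $F$ on a finite abelian group and a character
$\alpha$, we set $\widehat F(\alpha)=\E_x F(x)\overline{\alpha(x)}$. Logarithms are natural.

\paragraph{Organization.} Section~\ref{sec:hints} presents the reduction for exact hints, and
Section~\ref{sec:apps} applies it. Section~\ref{sec:discussion} lists open questions. The proofs
are in Sections~\ref{sec:pf-hints} and~\ref{sec:pf-apps}.

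\section{A general reduction for exact hints}\label{sec:hints}

Let $\psi$ be the law of the difference of two independent draws from $\chi$. It is symmetric and
supported on $\{-2B,\dots,2B\}$. We compare two experiments:
\begin{equation}\label{eq:experiments}
\PP_1:\ c=As \text{ with } s\sim\sigma,\qquad\qquad \PP_0:\ c \text{ uniform on }\Z_q^M .
\end{equation}
In both, $A$ is uniform, $e\sim\psi^{\otimes M}$, all draws are independent, and $b=c+e$. Their
expectations are $\E_1$ and $\E_0$. Under $\PP_0$, the pair $(A,b)$ is independent of $e$ and is
uniform on the group $\G=(\Z_q^{n_1})^m\times\Z_q^M$.

\subsection{Constructing the distinguisher}

Suppose that a test $F(A,b)$ correlates with a phase $\omega^{\ip{\xi}{e}}$ of the hidden error.
A reduction cannot measure this correlation, since it does not know $e$. We arrange for the phase
to cancel.

\subsubsection*{Step 1: Evaluate on four correlated instances.}
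Split $4m$ samples into batches $X,X',Y,Y'\in\G$. For $H:\G\to\mathbb C$, consider
\begin{equation}\label{eq:box}
H(X-Y)\,\overline{H(X-Y')}\,\overline{H(X'-Y)}\,H(X'-Y').
\end{equation}
Let $\Box_1(H)$ be its mean when the samples are LWE samples with error law $\chi$ and a common
secret $s\sim\sigma$. Let $\Box_0(H)$ be its mean when they are uniform. In the first case,
bilinearity shows that each of the four differences has the law of $(A,b)$ under $\PP_1$.

\begin{lemma}\label{lem:box}
For every $H:\G\to\mathbb C$ and $\xi\in\Z_q^M$,
\[
\Big|\E_1\big[H(A,b)\,\omega^{\ip{\xi}{e}}\big]\Big|^4\le\Box_1(H)
\qquad\text{and}\qquad \Box_0(H)=\sum_\alpha|\widehat H(\alpha)|^4 .
\]
\end{lemma}
We prove Lemma~\ref{lem:box} in Section~\ref{sec:pf-box}.

\subsubsection*{Step 2: Separate the linear tests.}
If $H$ is efficient and has only small Fourier coefficients, then $\Box_0(H)$ is small. The LWE
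assumption makes $\Box_1(H)$ small too, so $H$ correlates with no phase of the error. We obtain
such an $H$ from $F$ by subtracting its large Fourier coefficients. It remains to control the
characters that were subtracted.

For $z\in\Z_q^n$, let $L_z$ be the $n_1\times n_2$ matrix with $\ip{z}{a*s}=\ip{a}{L_zs}$, and let
\[
\Psi(z)=\E_{e\sim\psi^{\otimes n}}\,\omega^{\ip ze}
=\prod_{i}\big|\E_{x\sim\chi}\,\omega^{z_ix}\big|^2\in[0,1].
\]
\begin{definition}\label{def:kappa}
The \emph{linear bias with $j$ hints} is
\[
\kappa_j=\max\Big\{\PP_{s\sim\sigma}[L_zs=y]\cdot\Psi(z+\xi)\ :\
y\in\Z_q^{n_1},\ \ z,\xi\in\Z_q^n,\ \ z\neq0,\ \ \|\xi\|_0\le j\Big\}.
\]
\end{definition}
This is the largest advantage of a character that sees one sample and $j$ of its error
coefficients. It is nondecreasing in $j$ and involves no computational assumption.

\subsubsection*{Step 3: Combine the two bounds.}
Define
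\begin{equation}\label{eq:Delta}
\Delta_j(S)=2\Big(3\,\LWE_{\chi,4m}(4S+S_0)^{1/4}+\kappa_j\Big)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:hints}
For every bilinear map, every $\sigma$ and $\chi$, and every $j\ge0$, the following hold.
\begin{enumerate}
\item[(a)] If $F$ is a test of size $S$ and $\xi\in\Z_q^M$ satisfies $\|\xi\|_0\le j$, then
\[
\Big|(\E_1-\E_0)\big[F(A,b)\,\omega^{\ip{\xi}{e}}\big]\Big|\le\Delta_j(S).
\]
\item[(b)] If $T$ is a test of size $S$ and $J$ is a set of at most $j$ coordinates, then
\[
\big|(\E_1-\E_0)\,T(A,b,e_J\bmod q)\big|\le(4B+1)^{|J|}\,\Delta_j(S).
\]
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:pf-thm1}. Some dependence on $\kappa_j$ is necessary, because
$\kappa_j$ is itself the advantage of a test of the kind in part~(b). Thus, if LWE is hard and $B$
is polynomial, a constant number of exact hints breaks pseudorandomness only when a linear test
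already does so.

\subsection{Linear bias in concrete structures}

\begin{definition}
A law on $\Z$ or $\Z_q$ is \emph{spread} if a draw $x$ from it satisfies $\TV(x,x+1)\le1/2$.
\end{definition}
The uniform law on $\Z_q$ is spread. So is every unimodal law on $\Z$ whose atoms have mass at
most $1/2$, and so is its reduction modulo $q$. This includes uniform binary and ternary laws,
centered binomial laws, and rounded Gaussians of standard deviation at least one.

\begin{proposition}\label{prop:kappa}
Suppose that $\chi$ is spread and that the coordinates of $s$ are independent and spread.
\begin{enumerate}
\item[(a)] Let $f=X^n+1$, where $n\ge16$ is a power of two, and put
$k=\lfloor(n/16)^{1/7}\rfloor$. For every modulus and every rank, $\kappa_j\le(3/4)^k$ whenever
$j\le3k$.
\item[(b)] Let $q$ be prime, and suppose that every irreducible factor of $f$ modulo $q$ has
degree at least $k$. For every rank and every $j$, we have $\kappa_j\le(3/4)^k$.
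\item[(c)] For the middle product with any modulus, $\kappa_j\le(3/4)^{n_1}$ for every $j$.
\end{enumerate}
\end{proposition}
We prove Proposition~\ref{prop:kappa} in Section~\ref{sec:pf-kappa}. Together with
Theorem~\ref{thm:hints}(b), it answers (Q1) for errors of law $\psi$ and any constant number of
hints. Part~(a) includes moduli that are powers of two and primes that split completely.

\begin{remark}\label{rem:field}
If $R_q$ is a field and $d=1$, then $L_z$ is invertible for every $z\ne0$. Hence
$\kappa_j\le\max_s\sigma(s)$ for arbitrary $\sigma$ and $\chi$. This covers secrets of fixed
Hamming weight.
\end{remark}

\section{Applications to rounding and to flat errors}\label{sec:apps}

In this section we write $\Delta_j$ for $\Delta_j(S+S_0)$. The theorems hold for all parameters.
Their asymptotic consequences use the following condition.

\begin{assumption}\label{ass:regime}
The parameters $m,n_1,n_2,q,B$ are bounded by a polynomial in $n$, and there is a constant $c_0>0$
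such that $\kappa_{\lceil\log n\rceil}\le\exp(-n^{c_0})$ for all large $n$.
\end{assumption}
The bound on $\kappa$ always holds in case (a) of Proposition~\ref{prop:kappa}. It holds in cases
(b) and (c) when $k$ and $n_1$, respectively, are at least $n^{\Omega(1)}$.

\subsection{Learning with rounding}

We give each coordinate a weight $1+g_i$ that exactly undoes the effect of the error on its
rounding. The correction $g_i$ vanishes unless $c_i$ is near a boundary. Expanding
$\prod_i(1+g_i)$ and dropping the terms of degree at least $j$ leaves a signed kernel. Each of its
terms involves fewer than $j$ error coefficients, so Theorem~\ref{thm:hints} applies to it.
Negative weights cause no difficulty, because a difference of expectations is linear in the test.

\begin{theorem}\label{thm:lwr}
Let $p\ge2$ and $q\ge5Bp$, and put $\mu=4MBp/q$. For every integer $j\ge1$, the following hold.
\begin{enumerate}
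\item[(a)] For every law $\sigma$ of the secret,
\[
\LWR_{p,m}(S)\le\frac{2\mu^j}{j!}+2(Mq)^j\Delta_j .
\]
\item[(b)] If $\sigma$ is uniform, then
\[
\LWR_{p,m}(S)\le\frac{2\mu^j}{j!}+3(Mq)^j\kappa_j+(3B)^{24\mu}\Delta_j .
\]
\end{enumerate}
\end{theorem}
The proof is in Section~\ref{sec:pf-lwr}. With $j=1$, the first term is the error of the direct
approach in Section~\ref{sec:intro}, up to a constant. Larger $j$ makes this term smaller while
$q$ stays fixed. In part~(b), the factor that multiplies $\Delta_j$ does not depend on $j$.

\begin{corollary}\label{cor:lwr}
Suppose that Assumption~\ref{ass:regime} holds and that decision LWE with error law $\chi$ and
$4m$ samples is hard. Then decision LWR with $m$ samples, and with the same bilinear map, modulus
and secret law, is hard in each of the following cases:
\begin{enumerate}
\item[(a)] $q\ge n^{\gamma}\,mnBp$ for some constant $\gamma>0$;
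\item[(b)] the secret is uniform and $q\ge mnBp$.
\end{enumerate}
\end{corollary}
Corollary~\ref{cor:lwr} is proved in Section~\ref{sec:pf-cors}. Combined with
Proposition~\ref{prop:kappa}, it answers (Q2) and covers the structures in Motivations~1 and~2.

For a worst-case statement we use the spherical-error form of the main theorem of Peikert, Regev
and Stephens-Davidowitz \cite{PRS17}. We take their rate parameter to be $(\log n)/q$ and state
the result in the coefficient basis, using that the dual of $R=\Z[X]/(X^n+1)$ is $n^{-1}R$.

\begin{proposition}[\cite{PRS17}]\label{prop:prs}
Let $n$ be a power of two, let $\ell$ and $q\ge n$ be polynomially bounded in $n$, and put
$r=\sqrt n\,\log n\,(n\ell/\log(n\ell))^{1/4}$. Consider decision Ring-LWE over $X^n+1$ with
modulus $q$, a uniform secret, $\ell$ samples, and independent real error coefficients of density
proportional to $\exp(-\pi x^2/r^2)$. There is a quantum polynomial-time reduction from
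$\widetilde O(\sqrt n\,q)$-approximate SIVP on ideal lattices of $\mathbb Q[X]/(X^n+1)$ to solving
this problem with non-negligible advantage.
\end{proposition}

\begin{corollary}\label{cor:worst}
Let $n$ be a power of two and $p\ge2$, and let $q$ be any polynomially bounded integer with
\[
q\ge2p\,n^{7/4}m^{5/4}\log^2n .
\]
Suppose that the SIVP problem in Proposition~\ref{prop:prs} is hard in the worst case for
polynomial-size quantum circuits. Then decision Ring-LWR over $X^n+1$ with a uniform secret and
$m$ samples is hard.
\end{corollary}
The proof is also in Section~\ref{sec:pf-cors}.

\subsection{Flat error laws}

A similar expansion changes the error law.

\begin{theorem}\label{thm:flat}
Let $\phi$ be a law on $\Z_q$ such that $x\sim\phi$ satisfies $\TV(x,x+1)\le\lambda$, where
$\lambda>0$. For every $\sigma$ and every integer $j\ge1$,
\[
\LWE_{\phi,m}(S)\le\frac{2(4MB\lambda)^j}{j!}+\exp(20MB^2\lambda)\,\Delta_j .
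\]
Consequently, under the hypotheses of Corollary~\ref{cor:lwr}, decision LWE with error law $\phi$
and $m$ samples is hard whenever $\lambda\le1/(mnB^2)$.
\end{theorem}
We prove Theorem~\ref{thm:flat} in Section~\ref{sec:pf-flat}. The uniform law on $W$ consecutive
integers satisfies the hypothesis with $\lambda=1/W$, which addresses Motivation~3.

\section{Discussion}\label{sec:discussion}

We have shown that rounding preserves pseudorandomness over rings at polynomial modulus, in the
range of parameters where it was known to preserve one-wayness. Three limitations remain.

First, $q/p$ must grow with the number of samples. For a fixed polynomial modulus and arbitrarily
many samples, polynomially many coordinates lie near a boundary, and our expansion cannot be
truncated at low degree. The pseudorandom functions of \cite{BPR12} are therefore not covered.

Second, the results are asymptotic. The LWE advantage enters with exponent $1/12$, and practical
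schemes take $q/p$ to be a small constant. We make no claim about their concrete parameters.
It would also be useful to remove the factor $n^\gamma$ for short secrets, and to make the
reduction uniform.

Third, the conclusions are only as strong as the underlying LWE assumption. Takhanov \cite{T26}
reports a quantum algorithm, due to Anthropic, that runs in time $n^{O(\log n)}$ on certain
instances of fixed rank over $X^n+1$. We have not examined that algorithm. It is compatible with
polynomial hardness, which is all that we assume, and our theorems are not tied to that ring.

\section{Proofs of results from Section~\ref{sec:hints}}\label{sec:pf-hints}

\subsection{Proof of Lemma~\ref{lem:box}}\label{sec:pf-box}

Condition on $s$, so that the four batches are independent and identically distributed. For a
batch $X$ with error vector $e_X$, put $U(X)=\omega^{\ip{\xi}{e_X}}$. The error of $X-Y$ is
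$e_X-e_Y$, so
\[
\theta_s:=\E_1\big[H(A,b)\omega^{\ip\xi e}\mid s\big]=\E\big[H(X-Y)\,U(X)\,\overline{U(Y)}\big].
\]
Put $K(Y,Y')=\E_X\big[H(X-Y)\overline{H(X-Y')}\big]$. Since $|U|=1$, the Cauchy--Schwarz
inequality gives
\[
|\theta_s|^2\le\E_X\big|\E_YH(X-Y)\overline{U(Y)}\big|^2
=\E_{Y,Y'}\big[\overline{U(Y)}U(Y')K(Y,Y')\big]\le\big(\E|K(Y,Y')|^2\big)^{1/2}.
\]
The quantity $\E|K|^2$ is the conditional mean of \eqref{eq:box}. Hence
$|\E_s\theta_s|^4\le\E_s|\theta_s|^4\le\Box_1(H)$.

For uniform batches, $K(Y,Y')=\sum_\alpha|\widehat H(\alpha)|^2\alpha(Y'-Y)$. Parseval's identity
gives the second claim. \qed

\subsection{Proof of Theorem~\ref{thm:hints}}\label{sec:pf-thm1}

Write $\delta=\LWE_{\chi,4m}(4S+S_0)$ and fix $\tau\in(0,1]$. Let $\mathcal L$ be the set of
nontrivial characters $\alpha$ of $\G$ with $|\widehat F(\alpha)|>\tau$, and put
\[
H=F-\E_0F-\sum_{\alpha\in\mathcal L}\widehat F(\alpha)\,\alpha .
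\]
Since $|F|\le1$, Parseval's identity and Lemma~\ref{lem:box} give
\begin{equation}\label{eq:parseval}
\sum_{\alpha\in\mathcal L}|\widehat F(\alpha)|\le1/\tau\qquad\text{and}\qquad\Box_0(H)\le\tau^2 .
\end{equation}
The error has the same law in both experiments and is independent of $(A,b)$ under $\PP_0$.
Therefore
\begin{equation}\label{eq:split}
(\E_1-\E_0)\big[F\omega^{\ip\xi e}\big]
=\E_1\big[H\omega^{\ip\xi e}\big]
+\sum_{\alpha\in\mathcal L}\widehat F(\alpha)\,\E_1\big[\alpha\,\omega^{\ip\xi e}\big].
\end{equation}

\paragraph{The first term of \eqref{eq:split}.} The function $H$ is a linear combination of $F$
and characters, with coefficients of total modulus at most $2+1/\tau\le3/\tau$. Expanding
\eqref{eq:box} writes it as a linear combination of products, with coefficients of total modulus
at most $(3/\tau)^4$. Each product has four factors, and each factor is a character, $F$ or
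$\overline F$. Using independent coins for the calls to $F$, each product is a test of size at
most $4S+S_0$ on $4m$ samples. This size does not depend on $\tau$. Hence
$\Box_1(H)\le\Box_0(H)+(3/\tau)^4\delta$. By Lemma~\ref{lem:box} and \eqref{eq:parseval},
\[
\big|\E_1[H\omega^{\ip\xi e}]\big|\le\tau^{1/2}+3\delta^{1/4}/\tau .
\]

\paragraph{The second term of \eqref{eq:split}.} Write
$\alpha(A,b)=\omega^{\sum_l(\ip{y_l}{a_l}+\ip{z_l}{b_l})}$ and $\xi=(\xi_1,\dots,\xi_m)$.
Averaging over $A$ and $e$, and then over $s$, gives
\[
\E_1\big[\alpha\,\omega^{\ip\xi e}\big]
=\PP_s\big[L_{z_l}s=-y_l\text{ for all }l\big]\ \prod_{l=1}^m\Psi(z_l+\xi_l).
\]
If every $z_l$ is zero, then some $y_l$ is nonzero and the probability vanishes. If some $z_l$ is
nonzero, then the expression is at most $\kappa_j$, since $\|\xi_l\|_0\le j$. By
\eqref{eq:parseval}, the second term has modulus at most $\kappa_j/\tau$.

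\paragraph{Conclusion.} With $\beta=3\delta^{1/4}+\kappa_j$, we have bounded \eqref{eq:split} by
$\tau^{1/2}+\beta/\tau$. If $0<\beta\le1$, the choice $\tau=\beta^{2/3}$ gives $2\beta^{1/3}$.
If $\beta=0$, let $\tau\to0$. If $\beta>1$, the trivial bound $2$ suffices. This proves part~(a).

For part~(b), let $h$ range over the at most $(4B+1)^{|J|}$ possible values of $e_J$ modulo $q$.
Then
\[
T(A,b,e_J)=\sum_h\ q^{-|J|}\sum_{\xi\in\Z_q^J}\omega^{-\ip\xi h}\;T(A,b,h)\,\omega^{\ip{\xi}{e_J}} .
\]
Apply part~(a) to each test $T(\cdot,\cdot,h)$. \qed

\subsection{Proof of Proposition~\ref{prop:kappa}}\label{sec:pf-kappa}

Call vectors \emph{dissociated} if no nontrivial combination of them with coefficients in
$\{0,\pm1\}$ is zero. Equivalently, their subset sums are distinct. Let $\|x\|_{\mathbb T}$ be the
distance from $x$ to the nearest integer.

\begin{lemma}\label{lem:spread}
Under the hypotheses of Proposition~\ref{prop:kappa}, the following hold.
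\begin{enumerate}
\item[(a)] If $L_z$ has $k$ dissociated columns, then $\PP[L_zs=y]\le(3/4)^k$ for every $y$.
\item[(b)] For every $z\in\Z_q^n$, we have
$\Psi(z)\le\exp\big(-4\sum_i\|z_i/q\|_{\mathbb T}^2\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be spread. The measure $\nu'(x)=\min\{\nu(x),\nu(x+1)\}$ has mass at least $1/2$, and
$\frac12(\nu'(x)+\nu'(x-1))\le\nu(x)$. So a draw from $\nu$ can be written as $x'+\iota\varepsilon$,
where $\iota$ and $\varepsilon$ are fair bits and $\varepsilon$ is independent of $(x',\iota)$.

For (a), use this representation for the $k$ coordinates of $s$ that belong to the dissociated
columns. Let $N\sim\mathrm{Bin}(k,1/2)$ count those with $\iota=1$. Condition on everything except
the $N$ corresponding bits $\varepsilon$. At most one choice of these bits gives $L_zs=y$. The
probability is therefore at most $\E2^{-N}=(3/4)^k$.

For (b), the same representation gives
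\[
\big|\E_{x\sim\chi}\,\omega^{tx}\big|\le\tfrac12+\tfrac12|\cos(\pi t/q)|\le1-2\|t/q\|_{\mathbb T}^2 ,
\]
because $1-\cos(\pi x)\ge4x^2$ for $|x|\le1/2$. Square this bound and multiply over coordinates.
\end{proof}

We now fix $z\neq0$ and treat the three structures in turn.

\paragraph{Part (a).} Let $\zeta\in[-1/2,1/2]^n$ be congruent to $z/q$ modulo $\Z^n$. We view
$\zeta$ as a nonzero element of the field $\mathbb Q[X]/(X^n+1)$.

Suppose first that $\|\zeta\|_2^2\ge k$. The coordinates in the support of $\xi$ contribute at
most $j/4$ to $\|\zeta\|_2^2$. By Lemma~\ref{lem:spread}(b) and $j\le3k$,
\[
\Psi(z+\xi)\le\exp(j-4k)\le\exp(-k)\le(3/4)^k .
\]

Now suppose that $\|\zeta\|_2^2<k$. The set $V=\{i\in\Z_n:|\zeta_i|\ge1/(2k)\}$ has at most $4k^3$
elements. Choose distinct $i_1,\dots,i_k\in\{0,\dots,n-1\}$ for which the translates $V-i_u$ are
pairwise disjoint in $\Z_n$. This can be done greedily, since each choice excludes at most $16k^6$
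values and $(k-1)16k^6<n$.

Let $h=\sum_u\varepsilon_uX^{-i_u}$, with $\varepsilon_u\in\{0,\pm1\}$ not all zero. Multiplication
by $X^{-1}$ shifts coefficients cyclically, up to sign. Each coefficient of $h\zeta$ is thus a sum
of at most $k$ terms, of which at most one has modulus at least $1/(2k)$. Its modulus is at most
\[
\frac12+\frac{k-1}{2k}<1 .
\]
Also $h\zeta\ne0$, since both factors are nonzero elements of a field. So $h\zeta$ has a
non-integer coefficient, which means that $hz\ne0$ in $R_q$. Hence the vectors $X^{-i_u}z$ are
dissociated. Since $\ip{z}{aX^i}=\ip{X^{-i}z}{a}$, they are columns of $L_z$, padded with zeros if
$d>1$. Lemma~\ref{lem:spread}(a) completes the proof.

\paragraph{Part (b).} A nontrivial $\{0,\pm1\}$ combination of the first $k$ columns of $L_z$ is
the linear functional $a\mapsto\ip{z}{a^{(1)}h}$, where $h$ is a nonzero polynomial modulo $q$ of
degree less than $k$. Such an $h$ is coprime to $f$ and is therefore a unit of $R_q$. So the
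functional is nonzero, and these columns are dissociated. Apply Lemma~\ref{lem:spread}(a).

\paragraph{Part (c).} Here $(L_zs)_u=\sum_iz_is_{u+i}$. Let $i^*$ be the largest index with
$z_{i^*}\ne0$. The columns $i^*,\dots,i^*+n_1-1$ of $L_z$ form a triangular matrix whose diagonal
entries equal $z_{i^*}$. They are dissociated, and Lemma~\ref{lem:spread}(a) applies. \qed

\section{Proofs of results from Section~\ref{sec:apps}}\label{sec:pf-apps}

Write $g_J=\prod_{i\in J}g_i$. We use the following identity, valid for all $g_1,\dots,g_M$ and
$j\ge1$:
\begin{equation}\label{eq:expand}
\prod_{i=1}^M(1+g_i)=\sum_{|J|<j}g_J+\sum_{|J|=j}g_J\prod_{i>\max J}(1+g_i).
\end{equation}
To see it, expand the left side and group the sets of size at least $j$ by their $j$ smallest
elements.

\subsection{Proof of Theorem~\ref{thm:lwr}}\label{sec:pf-lwr}

We first show that small sets of coordinates of $As$ are uniform.

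\begin{lemma}\label{lem:onto}
Let $J$ be a set of at most $j$ coordinates.
\begin{enumerate}
\item[(a)] With probability at least $1-q^{|J|}\kappa_j$ over $s$, the map $A\mapsto(As)_J$ is onto
$\Z_q^J$.
\item[(b)] If $\sigma$ is uniform, then with probability at least $1-q^{|J|}\kappa_j$ over $A$, the
map $t\mapsto(At)_J$ is onto $\Z_q^J$.
\end{enumerate}
\end{lemma}
\begin{proof}
A homomorphism into $\Z_q^J$ fails to be onto exactly when some nonzero $z=(z_1,\dots,z_m)$
supported on $J$ is orthogonal to its image. We take a union bound over $z$. Choose $l$ with
$z_l\ne0$. Taking $\xi=-z_l$ in Definition~\ref{def:kappa} gives $\PP_s[L_{z_l}s=0]\le\kappa_j$.
In (a), orthogonality forces $L_{z_l}s=0$, which proves the claim.

In (b), orthogonality means that $\sum_uL_{z_u}^{\top}a_u=0$. Conditioning on all $a_u$ with
$u\ne l$ bounds its probability by $\PP_a[L_{z_l}^\top a=0]$. For uniform $a$ and $s$,
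\[
\PP_a[L_{z_l}^\top a=0]=\E\,\omega^{\ip{a}{L_{z_l}s}}=\PP_s[L_{z_l}s=0]\le\kappa_j .\qedhere
\]
\end{proof}

\subsubsection{The kernel and its truncation}

The preimages of the rounding map are $p$ arcs of $\Z_q$, which we call \emph{cells}. Each has at
least $\lfloor q/p\rfloor\ge4B+1$ points. Call a point \emph{exposed} if it is among the first $2B$
or the last $2B$ points of its cell. The fraction of exposed points is $\rho=4Bp/q=\mu/M$.

For $x\in\Z_q$ and an integer $h$ with $|h|\le2B$, define
\[
P(x)=\PP_{h'\sim\psi}\big[\rnd{x+h'}=\rnd x\big],\qquad
g(x,h)=\frac{\mathbf 1\{\rnd{x+h}=\rnd x\}}{P(x)}-1 .
\]
One of the arcs $[x,x+2B]$ and $[x-2B,x]$ lies in the cell of $x$. Since $\psi$ is symmetric, it
follows that $P(x)\ge1/2$. Thus
\begin{equation}\label{eq:g}
|g|\le1,\qquad \E_{h\sim\psi}[1+g(x,h)]=1,\qquad g(x,\cdot)=0\ \text{ unless $x$ is exposed}.
\end{equation}

Let $D$ be a test of size $S$. Put $F(A,b)=D(A,\rnd b)$ and $g_i=g(c_i,e_i)$. The weight
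$\prod_i(1+g_i)$ has mean one given $c$, and it vanishes unless $\rnd b=\rnd c$. So for every $A$
and $c$,
\[
D(A,\rnd c)=\E_e\Big[F(A,c+e)\prod_{i=1}^M(1+g_i)\Big].
\]
Substitute \eqref{eq:expand}. Given $c$, the factors $1+g_i$ are independent and nonnegative, with
mean one. Hence the term indexed by a set $J$ of size $j$ contributes at most $\E_e|g_J|$. By
\eqref{eq:g}, this is at most the indicator that $c_i$ is exposed for all $i\in J$.

That event has probability $\rho^j$ under $\PP_0$. By Lemma~\ref{lem:onto}(a), it has probability
at most $\rho^j+q^j\kappa_j$ under $\PP_1$. Since $\binom Mj\le M^j/j!$, we obtain
\begin{equation}\label{eq:trunc}
\big|(\E_1-\E_0)D(A,\rnd c)\big|\le\frac{2\mu^j}{j!}+(Mq)^j\kappa_j+\sum_{|J|<j}|Z_J|,
\qquad Z_J:=(\E_1-\E_0)\big[F(A,b)\,g_J\big].
\end{equation}

\subsubsection{Proof of part (a)}

Since $g_i=g(b_i-e_i,e_i)$ and $q\ge4B+1$, the product $F(A,b)g_J$ is a test of size at most
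$S+S_0$ applied to $(A,b,e_J\bmod q)$. Theorem~\ref{thm:hints}(b) gives $|Z_J|\le q^{|J|}\Delta_j$.
Moreover,
\begin{equation}\label{eq:count}
\sum_{|J|<j}q^{|J|}\le\sum_{i<j}(Mq)^i\le(Mq)^j .
\end{equation}
The claim follows from \eqref{eq:trunc} and $\kappa_j\le\Delta_j$. \qed

\subsubsection{Proof of part (b)}

The bound on $Z_J$ above ignores that $g_J$ is usually zero. With a uniform secret we can sample
conditionally on $b_J$ being near the boundaries, and so recover the probability of that event as
a factor.

For $v\in\Z_q$, define a function on $\Z_q$ by $G_v(h)=g(v-h,h)$ if $|h|\le2B$, and $G_v(h)=0$
otherwise. Expand it as $G_v(h)=\sum_{x\in\Z_q}\eta(v,x)\,\omega^{xh}$.

\begin{lemma}\label{lem:fourier}
The quantity $\Gamma=q^{-1}\sum_{v,x}|\eta(v,x)|$ satisfies $\Gamma\le24\rho\log(3B)$.
\end{lemma}
\begin{proof}
The exposed points form $p$ arcs of $4B$ points each. The function $G_v$ vanishes unless $v$ is
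within $2B$ of one of these arcs. This leaves at most a fraction $2\rho$ of the values of $v$.

Fix $v$, let $I$ be its cell, and regard $G_v$ as a function of $x=v-h$ on the window
$W=[v-2B,v+2B]$. It equals $-1$ on $W\setminus I$ and $1/P(x)-1$ on $W\cap I$. Both $I$ and its
complement have at least $4B+1$ points, so each of these two sets is an arc or is empty.
On $I$, the function $1/P-1$ takes values in $[0,1]$. It is nonincreasing on the first $2B$ points,
nondecreasing on the last $2B$ points, and zero in between. For each level in $(0,1)$, its
superlevel set in $W\cap I$ is therefore a union of at most two arcs. Hence $G_v$ is a signed
mixture of indicators of arcs with at most $4B+1$ points, of total weight at most $3$.

For an arc with $\ell$ points, the Fourier coefficient at a frequency $t$ with $|t|\le q/2$ has
modulus at most $\min\{\ell/q,1/(2|t|)\}$. The sum of these moduli is at most
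\[
\frac\ell q+2\int_0^{q/2}\min\Big\{\frac\ell q,\frac1{2t}\Big\}\,dt\le2+\log\ell .
\]
Thus $\Gamma\le2\rho\cdot3\,(2+\log(5B))\le24\rho\log(3B)$.
\end{proof}

Fix $J$ with $|J|<j$. For $v,\xi\in\Z_q^J$, put
\[
\eta_J(v,\xi)=\prod_{i\in J}\eta(v_i,\xi_i),\qquad
\Gamma_{J,\xi}=q^{-|J|}\sum_v|\eta_J(v,\xi)| .
\]
Then
\begin{equation}\label{eq:gJ}
g_J=\sum_{\xi\in\Z_q^J}\eta_J(b_J,\xi)\,\omega^{\ip{\xi}{e_J}}
\qquad\text{and}\qquad\sum_{\xi\in\Z_q^J}\Gamma_{J,\xi}=\Gamma^{|J|}.
\end{equation}
Let $\mathcal O_J$ be the event that $t\mapsto(At)_J$ is onto. For each $\xi$ with
$\Gamma_{J,\xi}>0$, define a test $T_{J,\xi}(A,b)$ as follows.
\begin{enumerate}
\item If $\mathcal O_J$ fails, output $0$.
\item Draw $v\in\Z_q^J$ with probability proportional to $|\eta_J(v,\xi)|$.
\item Draw $t\in\Z_q^{n_2}$ uniformly subject to $(b+At)_J=v$.
\item Output $F(A,b+At)\,\eta_J(v,\xi)/|\eta_J(v,\xi)|$.
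\end{enumerate}
Steps 1 and 3 are linear algebra modulo $q$, and the law in Step 2 is a product law. So this test
has size at most $S+S_0$. On $\mathcal O_J$, the vector $(b+At)_J$ is uniform when $t$ is uniform.
Therefore, with $t$ uniform on $\Z_q^{n_2}$,
\[
\Gamma_{J,\xi}\,T_{J,\xi}(A,b)
=\mathbf 1_{\mathcal O_J}\ \E_t\big[F(A,b+At)\,\eta_J((b+At)_J,\xi)\big].
\]

In both experiments, $(A,b+At,e)$ has the same law as $(A,b,e)$. Under $\PP_1$ this holds because
$s$ is uniform. Using \eqref{eq:gJ}, we get
\[
(\E_1-\E_0)\big[\mathbf 1_{\mathcal O_J}F(A,b)\,g_J\big]
=\sum_{\xi}\Gamma_{J,\xi}\ (\E_1-\E_0)\big[T_{J,\xi}(A,b)\,\omega^{\ip{\xi}{e_J}}\big].
\]
By Theorem~\ref{thm:hints}(a), the right side has modulus at most $\Gamma^{|J|}\Delta_j$. Since
$|Fg_J|\le1$, Lemma~\ref{lem:onto}(b) gives
\[
|Z_J|\le\Gamma^{|J|}\Delta_j+2q^{|J|}\kappa_j .
\]
Finally, $\sum_J\Gamma^{|J|}\le(1+\Gamma)^M\le(3B)^{24\mu}$ by Lemma~\ref{lem:fourier}. Substituting
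into \eqref{eq:trunc} and using \eqref{eq:count} proves the claim. \qed

\subsection{Proofs of Corollaries~\ref{cor:lwr} and~\ref{cor:worst}}\label{sec:pf-cors}

\paragraph{Corollary~\ref{cor:lwr}.} In both cases $q\ge5Bp$ for large $n$. Fix a polynomial $S$.
By \eqref{eq:Delta} and the hypotheses, $\Delta_j$ is negligible whenever $j\le\lceil\log n\rceil$.

In case (a), we have $\mu\le4n^{-\gamma}$. Given $C>0$, take the constant
$j=\lceil(C+1)/\gamma\rceil$ in Theorem~\ref{thm:lwr}(a). The first term is $O(n^{-C-1})$. The
second is a polynomial times a negligible function. So the advantage is at most $n^{-C}$ for large
$n$, and $C$ was arbitrary.

In case (b), we have $\mu\le4$. Take $j=\lceil\log n\rceil$ in Theorem~\ref{thm:lwr}(b). The three
terms are at most
\[
2\cdot4^j/j!=n^{-\Omega(\log\log n)},\qquad\exp\big(O(\log^2n)-n^{c_0}\big),\qquad(3B)^{96}\Delta_j .
\]
All three are negligible. \qed

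\paragraph{Corollary~\ref{cor:worst}.} Apply Proposition~\ref{prop:prs} with $\ell=4m$. For large
$n$ we have $r\le n^{3/4}m^{1/4}\log n$. Put $B=\lceil n^{3/4}m^{1/4}\log^2n\rceil$, and let $\chi$
be the law of the rounded Gaussian error conditioned on $\{-B,\dots,B\}$. This law is spread for
large $n$.

Rounding the real coefficients to the nearest integer sends uniform samples to uniform samples,
and it rounds the errors of Ring-LWE samples. The conditioning changes the law of $4m$ samples by
at most $O(mn)\exp(-\pi\log^2n)$, which is negligible. Hence decision LWE with error law $\chi$ and
$4m$ samples is hard. Assumption~\ref{ass:regime} follows from Proposition~\ref{prop:kappa}(a), and
$q\ge mnBp$. Apply Corollary~\ref{cor:lwr}(b). \qed

\subsection{Proof of Theorem~\ref{thm:flat}}\label{sec:pf-flat}

For $|h|\le2B$, let $\phi_h$ be the translate of $\phi$ by $h$, and let $\nu_h=\phi-\phi_h$. By the
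triangle inequality, $\|\nu_h\|_1\le2|h|\lambda\le\rho'$, where $\rho'=4B\lambda$. Fix $e$ and
expand $\phi^{\otimes M}=\bigotimes_i(\phi_{e_i}+\nu_{e_i})$, grouping the terms as in
\eqref{eq:expand}. This gives
\[
\Big\|\phi^{\otimes M}-\sum_{|J|<j}\Phi_{J,e}\Big\|_1\le\binom Mj(\rho')^j,
\qquad\text{where}\quad
\Phi_{J,e}=\bigotimes_{i\in J}\nu_{e_i}\otimes\bigotimes_{i\notin J}\phi_{e_i}.
\]

Let $D$ be a test of size $S$. We claim that
\[
T_J=(\rho')^{-|J|}\sum_{x\in\Z_q^M}\Phi_{J,e}(x)\,D(A,c+x)
\]
is a test of size at most $S+S_0$ applied to $(A,b,e_J\bmod q)$. For $i\notin J$, the test forms
the $i$th input of $D$ by adding a draw from $\phi$ to $b_i$. For $i\in J$, it computes
$c_i=b_i-e_i$ and adds a draw $x_i$ from $|\nu_{e_i}|/\|\nu_{e_i}\|_1$. It then multiplies the output
of $D$ by $\prod_{i\in J}\operatorname{sign}(\nu_{e_i}(x_i))\|\nu_{e_i}\|_1/\rho'$. If some
$\nu_{e_i}$ with $i\in J$ is zero, it outputs $0$. This proves the claim.

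For $x\sim\phi^{\otimes M}$, the pair $(A,c+x)$ is an LWE instance with error law $\phi$ under
$\PP_1$, and it is uniform under $\PP_0$. By Theorem~\ref{thm:hints}(b), the advantage of $D$ is at
most
\[
2\binom Mj(\rho')^j+\sum_{|J|<j}\big((4B+1)\rho'\big)^{|J|}\Delta_j
\le\frac{2(4MB\lambda)^j}{j!}+\exp(20MB^2\lambda)\,\Delta_j .
\]
For the last assertion, take $j=\lceil\log n\rceil$. The bound is then at most
$2\cdot4^j/j!+\exp(20)\Delta_j$, which is negligible. \qed

\small
\begin{thebibliography}{99}

\bibitem{AA16} J.~Alperin-Sheriff and D.~Apon.
Dimension-preserving reductions from LWE to LWR. Cryptology ePrint Archive, Paper 2016/589.

\bibitem{AP12} J.~Alperin-Sheriff and C.~Peikert.
Circular and KDM security for identity-based encryption. In \emph{PKC}, 2012.

\bibitem{AKPW13} J.~Alwen, S.~Krenn, K.~Pietrzak, and D.~Wichs.
Learning with rounding, revisited: New reduction, properties and applications.
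In \emph{CRYPTO}, 2013.

\bibitem{BBDRWZ19} S.~Bai, K.~Boudgoust, D.~Das, A.~Roux-Langlois, W.~Wen, and Z.~Zhang.
Middle-product learning with rounding problem and its applications. In \emph{ASIACRYPT}, 2019.

\bibitem{BLRSSS18} S.~Bai, T.~Lepoint, A.~Roux-Langlois, A.~Sakzad, D.~Stehl\'e, and R.~Steinfeld.
Improved security proofs in lattice-based cryptography: Using the R\'enyi divergence rather than
the statistical distance. \emph{Journal of Cryptology}, 31, 2018.

\bibitem{BPR12} A.~Banerjee, C.~Peikert, and A.~Rosen.
Pseudorandom functions and lattices. In \emph{EUROCRYPT}, 2012.

\bibitem{BCLV17} D.~J. Bernstein, C.~Chuengsatiansup, T.~Lange, and C.~van Vredendaal.
NTRU Prime: Reducing attack surface at low cost. In \emph{SAC}, 2017.

\bibitem{BLR93} M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
\emph{Journal of Computer and System Sciences}, 47(3), 1993.

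\bibitem{BGMRR16} A.~Bogdanov, S.~Guo, D.~Masny, S.~Richelson, and A.~Rosen.
On the hardness of learning with rounding over small modulus. In \emph{TCC 2016-A}.

\bibitem{BTV26} A.~Bogdanov, K.~Z. Tan, and P.~N. Vasudevan.
Sample-preserving search-to-decision reduction for noisy linear equations over large moduli.
arXiv:2610.12913, 2026.

\bibitem{BJRW23} K.~Boudgoust, C.~Jeudy, A.~Roux-Langlois, and W.~Wen.
On the hardness of module learning with errors with short distributions.
\emph{Journal of Cryptology}, 36, 2023.

\bibitem{BJTW25} K.~Boudgoust, C.~Jeudy, E.~Tairi, and W.~Wen.
Hardness of M-LWE with general distributions and applications to leaky variants.
Cryptology ePrint Archive, Paper 2025/1472.

\bibitem{CZZ18} L.~Chen, Z.~Zhang, and Z.~Zhang.
On the hardness of the computational Ring-LWR problem and its applications.
In \emph{ASIACRYPT}, 2018.

\bibitem{DKRV18} J.-P. D'Anvers, A.~Karmakar, S.~Sinha Roy, and F.~Vercauteren.
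Saber: Module-LWR based key exchange, CPA-secure encryption and CCA-secure KEM.
In \emph{AFRICACRYPT}, 2018.

\bibitem{DY13} Y.~Dodis and Y.~Yu. Overcoming weak expectations. In \emph{TCC}, 2013.

\bibitem{G01} W.~T. Gowers. A new proof of Szemer\'edi's theorem.
\emph{Geometric and Functional Analysis}, 11(3), 2001.

\bibitem{LW20} F.-H. Liu and Z.~Wang. Rounding in the rings. In \emph{CRYPTO}, 2020.

\bibitem{LBP25} M.~Lou, G.~Bresler, and A.~Pananjady.
Efficient reductions from a Gaussian source with applications to statistical-computational
tradeoffs. arXiv:2510.07250, 2025.

\bibitem{LPR10} V.~Lyubashevsky, C.~Peikert, and O.~Regev.
On ideal lattices and learning with errors over rings. In \emph{EUROCRYPT}, 2010.

\bibitem{NR23} P.~Newton and S.~Richelson.
A lower bound for proving hardness of learning with rounding with polynomial modulus.
In \emph{CRYPTO}, 2023.

\bibitem{OPW11} A.~O'Neill, C.~Peikert, and B.~Waters.
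Bi-deniable public-key encryption. In \emph{CRYPTO}, 2011.

\bibitem{PRS17} C.~Peikert, O.~Regev, and N.~Stephens-Davidowitz.
Pseudorandomness of Ring-LWE for any ring and modulus. In \emph{STOC}, 2017.

\bibitem{Q26} C.~Qian.
Information loss is all you need: $\mathrm{TC}^0$ pseudorandomness from worst-case lattices.
arXiv:2611.05136, 2026.

\bibitem{RSSS17} M.~Ro\c{s}ca, A.~Sakzad, D.~Stehl\'e, and R.~Steinfeld.
Middle-product learning with errors. In \emph{CRYPTO}, 2017.

\bibitem{T26} R.~Takhanov.
Learning from modular bits with an application to post-quantum encryption. arXiv:2612.17488, 2026.

\bibitem{WZW21} Y.~Wang, Y.~Zhao, and M.~Wang.
On the hardness of ring/module/polynomial LWR problems. Cryptology ePrint Archive, Paper 2021/1026.

\bibitem{WLL23} Z.~Wang, Q.~Lai, and F.-H. Liu.
Ring/module learning with errors under linear leakage: Hardness and applications.
Cryptology ePrint Archive, Paper 2023/826.

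\end{thebibliography}
\end{document}
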